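\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wti}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Local Borg--Marchenko Uniqueness without Asymptotics]{Local Borg--Marchenko Uniqueness for Distributional Matrix-Valued Potentials without High-Energy Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
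We give a short, self-contained proof of the local Borg--Marchenko theorem of Eckhardt, Gesztesy, Nichols, and Teschl for Schr\"odinger operators on the line with potentials $\phi^2\mp\phi'$, where $\phi=\phi^*\in L^1_{\loc}(\bbR)^{m\times m}$. We regard the Weyl--Titchmarsh matrix as a projection and deduce both directions of the theorem from one elementary bound on the Green's matrix of a Dirac system. The boundedness assumption on $\phi$ for $m>1$ is not needed, and one ray suffices in place of two. An appendix gives a short proof of the associated spectral representation.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The starting point of this note is the work of Eckhardt, Gesztesy, Nichols, and Teschl \cite{EGNT14} on the operators
\begin{equation}
D=\begin{pmatrix}0&A^*\\ A&0\end{pmatrix},\qquad H_1=A^*A,\qquad H_2=AA^*,
\end{equation}
where $A=(d/dx)+\phi$ is maximally defined in $L^2(\bbR)^m$ and $\phi=\phi^*\in L^1_{\loc}(\bbR)^{m\times m}$. Formally, $H_j$ is a Schr\"odinger operator with potential $\phi^2+(-1)^j\phi'$. Their paper culminates in a local Borg--Marchenko theorem \cite[Theorem 4.8]{EGNT14}. Roughly speaking, two coefficients agree on $(x_0-a,x_0+a)$ exactly when their Weyl--Titchmarsh matrices at $x_0$ differ by at most about $\exp(-2a\Im(z^{1/2}))$ for large $z$. We give a simpler proof, which also weakens the hypotheses in two respects:

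\smallskip
\noindent $\bullet$ The coefficients need only be locally integrable. In \cite{EGNT14}, uniqueness for $m>1$ requires them to be bounded on $[x_0-a,x_0+a]$.

\smallskip
\noindent $\bullet$ Decay is assumed along one ray instead of two, and this ray may be the negative real axis.
\smallskip

Some history will put the argument in context. The global uniqueness theorem is due to Borg \cite{Bo52} and Marchenko \cite{Ma50}, and its local form to Simon \cite{Si99}; see \cite{GS00}, \cite{GKM02} for further proofs and matrix-valued potentials. The shortest proof we know is that of Bennewitz \cite{Be01} for scalar Schr\"odinger operators. He uses the high-energy behavior of solutions to show that a certain entire function tends to zero along rays, and then applies the Phragm\'en--Lindel\"of principle. Clark and Gesztesy \cite{CG02} adapted this to matrix Dirac operators, after obtaining the asymptotics of the Weyl--Titchmarsh matrices from Weyl disks and Riccati equations (see also \cite{BEKT} for $m=1$). The proof in \cite{EGNT14} is a reduction to \cite[Theorem 5.5]{CG02}, from which it inherits the boundedness assumption. Another route, through similarity transformations and operator identities, yields half-line theorems with a single ray for locally bounded \cite{FKRS} and locally square integrable \cite{Sa15} potentials; see also \cite{GS19}. That route reconstructs the potential, which ours does not.

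We keep Bennewitz's idea of using the Phragm\'en--Lindel\"of principle. We apply it to the quotient $P=\Psi\wti\Psi^{-1}$ of two fundamental matrices, an object familiar from the method of spectral mappings \cite{Yu02}. Two things then shorten the proof. First, it suffices to know that $P$ is \emph{bounded}: its value is forced by a commutation argument of the kind used in inverse scattering (cf.\ \cite{BC84}). So no asymptotic formula is needed. Second, the full-line Weyl--Titchmarsh matrix is, up to an affine change, a projection. In these terms each direction of the theorem rests on a one-line identity, and there is no reduction to half-line uniqueness theorems. The link between Weyl--Titchmarsh matrices and exponential dichotomies is known \cite{Jo87}, as is the use of an indefinite quadratic form to obtain a dichotomy \cite{Co78}. What we need is the exact decay rate with a constant independent of the spectral parameter, and this takes only a few lines.

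Section \ref{s2} proves that estimate. Section \ref{s3} passes from $D$ to $H_j$, reproving \cite[Theorem 3.1]{EGNT14} on the way, and Section \ref{s4} contains the uniqueness theorem. Beyond basic facts on linear differential equations, these sections use only the theorems of Phragm\'en--Lindel\"of and Liouville. Appendix \ref{sA}, which is not needed for uniqueness, derives the spectral representation \cite[Theorems 4.6, 4.7]{EGNT14} from the same projections.

As for notation, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ an operator or $L^2$ norm, and $I$ an identity matrix. Inner products are linear in the second argument. We take $\Im(z^{1/2})>0$ on $\bbC\setminus[0,\infty)$. By translation we may and do choose the reference point $x_0=0$.

\section{A Green's Matrix Bound for Supersymmetric Dirac Systems}\label{s2}

The following assumption is in force throughout.

\begin{hypothesis}\label{h2.1}
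The coefficient $\phi$ is a locally integrable function on $\bbR$ with values in the self-adjoint $m\times m$ matrices, $m\in\bbN$.
\end{hypothesis}

The eigenvalue equation for $D$ is $JU'+BU=\zeta U$, that is,
\begin{equation}\label{sys}
U'=(JB-\zeta J)U,\qquad U=\begin{pmatrix}u_1\\u_2\end{pmatrix},\quad
J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\quad B=\begin{pmatrix}0&\phi\\ \phi&0\end{pmatrix}.
\end{equation}
Note that $J^*=J^{-1}=-J$ and $JB=-BJ$. Let $\Psi(\zeta,x)$ be the fundamental matrix with $\Psi(\zeta,0)=I$. It is invertible and entire in $\zeta$; we often suppress $\zeta$. Since $S=\diag(I,-I)$ commutes with $JB$ and anticommutes with $J$,
\begin{equation}\label{sym}
\Psi(-\zeta,x)=S\Psi(\zeta,x)S.
\end{equation}

Write $\eta=\Im(\zeta)$ and introduce the real quadratic form
\[
q(v)=iv^*Jv=2\Im(v_1^*v_2),\qquad v=(v_1,v_2)^\top\in\bbC^m\oplus\bbC^m,
\]
so that $|q(v)|\le 2|v_1||v_2|\le|v|^2$. Every vector solution $U$ of \eqref{sys} satisfies
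\begin{equation}\label{flux}
q(U)'=-2\Im(U^*JU')=-2\eta|U|^2.
\end{equation}
Moreover, $(|U|^2)'=2\Re(U^*JBU)-2\eta q(U)$ has modulus at most $2(\|\phi\|+|\eta|)|U|^2$. Hence
\begin{equation}\label{growth}
|U(x)|\le\exp\bigg(|\eta||x-y|+\bigg|\int_y^x\|\phi(t)\|\,dt\bigg|\bigg)|U(y)|,\qquad x,y\in\bbR,\ \zeta\in\bbC.
\end{equation}

For $\eta>0$, let $N_\pm(\zeta)$ be the space of all $v\in\bbC^{2m}$ for which $\Psi(\zeta,\cdot)v$ is square integrable near $\pm\infty$.

\begin{lemma}\label{l2.2}
Let $\eta>0$. If $U=\Psi v$ with $v\in N_\pm$, then
\begin{equation}\label{tail}
q(U(x))=2\eta\int_x^{\pm\infty}|U(t)|^2\,dt,\qquad x\in\bbR.
\end{equation}
Furthermore, $\dim N_\pm=m$ and $\bbC^{2m}=N_+\dotplus N_-$.
\end{lemma}
\begin{proof}
Both $q(U)$ and its derivative are integrable near $\pm\infty$. So $q(U)$ tends to zero there, and \eqref{flux} gives \eqref{tail}. In particular, $\pm q$ is positive definite on $N_\pm$, and $N_+\cap N_-=\{0\}$.

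It remains to show $\dim N_\pm\ge m$. For $n\in\bbN$, the solutions with $u_1(\pm n)=0$ form an $m$-dimensional space. By \eqref{flux} they satisfy
\[
2\eta\bigg|\int_0^{\pm n}|U(t)|^2\,dt\bigg|=|q(U(0))|\le|U(0)|^2.
\]
Choose an orthonormal basis of the space of their initial values. Along a subsequence these bases converge to $m$ orthonormal vectors, which lie in $N_\pm$ by Fatou's lemma.
\end{proof}

Let $\Pi_\pm(\zeta)$ be the projection onto $N_\pm$ along $N_\mp$, so that $\Pi_++\Pi_-=I$. Up to a factor $\mp J$, the matrix estimated next is the Green's matrix of $D$.

\begin{lemma}\label{l2.3}
For every $a>0$ there is a constant $C$, independent of $\zeta$, such that
\begin{equation}\label{green}
\big\|\Psi(\zeta,x)\Pi_\pm(\zeta)\Psi(\zeta,y)^{-1}\big\|\le Ce^{-\eta|x-y|}
\end{equation}
whenever $\eta\ge1$, $x,y\in[-a,a]$, and $\pm(x-y)\ge0$.
\end{lemma}
\begin{proof}
Put $L=\int_{-a-1}^{a+1}\|\phi(t)\|\,dt$ and $\kappa=(1-e^{-2})e^{-2L}$. Given $w\in\bbC^{2m}$, consider the solutions $U_\pm=\Psi(\cdot)\Pi_\pm\Psi(y)^{-1}w$. For $|s|\le a$ and $|t-s|\le1$, \eqref{growth} gives $|U_\pm(t)|\ge e^{-L-\eta|t-s|}|U_\pm(s)|$. Keeping only the interval between $s$ and $s\pm1$ in \eqref{tail}, we obtain
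\begin{equation}\label{equiv}
\kappa|U_\pm(s)|^2\le\pm q(U_\pm(s))\le|U_\pm(s)|^2,\qquad |s|\le a.
\end{equation}
By \eqref{flux} and the second inequality, $\pm q(U_\pm)$ decays at least at the exponential rate $2\eta$ in the direction of $\pm\infty$. Thus, with $w_\pm=U_\pm(y)$,
\[
\kappa|U_\pm(x)|^2\le e^{-2\eta|x-y|}|w_\pm|^2,\qquad \pm(x-y)\ge0.
\]
Since $w_++w_-=w$ and $iJ$ is self-adjoint, \eqref{equiv} also gives
\[
\tfrac{\kappa}{2}(|w_+|+|w_-|)^2\le q(w_+)-q(w_-)=\Re\big(iw^*J(w_+-w_-)\big)\le|w|(|w_+|+|w_-|).
\]
Hence $|w_\pm|\le2|w|/\kappa$, and \eqref{green} holds with $C=2\kappa^{-3/2}$.
\end{proof}

\section{Supersymmetry and Weyl--Titchmarsh Matrices as Projections}\label{s3}

The operators $H_j$, $j=1,2$, act by
\[
\tau_ju=-\big(u^{[1,j]}\big)'+(-1)^{j+1}\phi u^{[1,j]},\qquad u^{[1,j]}=u'+(-1)^{j+1}\phi u,
\]
where $u$ and $u^{[1,j]}$ are locally absolutely continuous. Replacing $\phi$ by $-\phi$ interchanges $j=1$ and $j=2$. Let $c_j(z,\cdot)$ and $s_j(z,\cdot)$ be the $m\times m$ solutions of $\tau_ju=zu$ whose data $(u(0),u^{[1,j]}(0))$ are $(I,0)$ and $(0,I)$, respectively.

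\begin{theorem}[cf.\ {\cite[Theorem 3.1]{EGNT14}}]\label{t3.1}
Let $\zeta\in\bbC\setminus\bbR$ and $z=\zeta^2$. There are unique $m\times m$ matrices $M^D_\pm(\zeta)$ and $M_{\pm,j}(z)$, $j=1,2$, for which
\[
\begin{pmatrix}u_{\pm,1}\\u_{\pm,2}\end{pmatrix}=\Psi\begin{pmatrix}I\\M_\pm^D\end{pmatrix}
\quad\text{and}\quad\psi_{\pm,j}=c_j+s_jM_{\pm,j}
\]
are square integrable near $\pm\infty$. These matrices are invertible, and
\begin{equation}\label{rel}
\psi_{\pm,1}=u_{\pm,1},\qquad\psi_{\pm,2}=u_{\pm,2}\big(M^D_\pm\big)^{-1},\qquad
M_{\pm,1}=\zeta M^D_\pm=-zM_{\pm,2}^{-1}.
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{sym} we may assume $\eta>0$. The form $q$ is definite on the $m$-dimensional space $N_\pm$ and vanishes whenever $v_1=0$ or $v_2=0$. So $N_\pm$ is the graph of an invertible matrix $M^D_\pm$.

The system \eqref{sys} reads $u_1^{[1,1]}=\zeta u_2$, $u_2^{[1,2]}=-\zeta u_1$. Hence $U\mapsto u_j$ is a bijection from its solutions onto those of $\tau_ju=zu$. If $u_j$ is square integrable on $(0,\infty)$, then so is $U$. Indeed, integrating \eqref{flux} against $\chi_n^2$, where $\chi_n(x)=\max(1-x/n,0)$, gives
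\[
2\eta\|\chi_nU\|^2=q(U(0))+2\int_0^\infty\chi_n\chi_n'\,q(U)\,dx\le|U(0)|^2+4\|u_j\|\,\|\chi_nU\|,
\]
with norms over $(0,\infty)$, so $\|\chi_nU\|$ is bounded in $n\in\bbN$. The same argument applies on $(-\infty,0)$. Therefore the data of the solutions of $\tau_ju=zu$ that are square integrable near $\pm\infty$ are exactly the vectors $(e,\zeta M_\pm^De)$ for $j=1$, and $(M_\pm^De,-\zeta e)$ for $j=2$, with $e\in\bbC^m$. This gives all the assertions.
\end{proof}

The graphs of $M_{+,j}$ and $M_{-,j}$ meet only in $0$, because $N_+$ and $N_-$ do. So $W_j=M_{-,j}-M_{+,j}$ is invertible. The Weyl--Titchmarsh matrix of $H_j$, denoted by $\widehat{\bM}_j(z,x_0)$ in \cite{EGNT14}, is
\begin{equation}\label{M}
\bM_j(z)=\begin{pmatrix}W_j^{-1}&\frac12W_j^{-1}(M_{-,j}+M_{+,j})\\[1mm]
\frac12(M_{-,j}+M_{+,j})W_j^{-1}&M_{+,j}W_j^{-1}M_{-,j}\end{pmatrix}.
\end{equation}
Multiplying out, one finds
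\[
\tfrac12I+\bM_jJ=\begin{pmatrix}I\\M_{+,j}\end{pmatrix}W_j^{-1}\begin{pmatrix}M_{-,j}&-I\end{pmatrix}.
\]
The right-hand side is the identity on the graph of $M_{+,j}$ and zero on the graph of $M_{-,j}$. For $j=1$ and $\eta>0$ these graphs are $ZN_\pm$, where $Z=\diag(I,\zeta I)$. Thus
\begin{equation}\label{proj}
\tfrac12I\pm\bM_1(\zeta^2)J=Z\,\Pi_\pm(\zeta)Z^{-1},\qquad\eta>0.
\end{equation}

\section{The Local Borg--Marchenko Theorem}\label{s4}

We use the Phragm\'en--Lindel\"of principle in the following form \cite[Sect.\ 6.1]{Le96}: if an entire function satisfies $|F(\zeta)|\le Ce^{c|\zeta|}$ and is bounded on both sides of a sector of opening less than $\pi$, then it is bounded in that sector. For matrix functions we apply it to each entry.

Objects belonging to a second coefficient $\wti\phi$ carry a tilde. The two assertions of \cite[Theorem 4.8]{EGNT14} are contained in the implications $(i)\Rightarrow(ii)$ and $(iii)\Rightarrow(i)$ below.

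\begin{theorem}\label{t4.1}
Let $\phi$ and $\wti\phi$ satisfy Hypothesis \ref{h2.1}, and let $a>0$ and $j\in\{1,2\}$. The following are equivalent.

\noindent$(i)$ $\phi=\wti\phi$ a.e.\ on $(-a,a)$.

\noindent$(ii)$ There is a constant $C$ such that, for all $z$ with $\Im(z^{1/2})\ge1$,
\[
\big\|\bM_j(z)-\wti\bM_j(z)\big\|\le C|z|^{1/2}e^{-2a\Im(z^{1/2})}.
\]
$(iii)$ There is a $\theta\in(0,2\pi)$ such that, for every $\varepsilon>0$,
\[
\big\|\bM_j(z)-\wti\bM_j(z)\big\|=O\big(|z|^{1/2}e^{-2(a-\varepsilon)\Im(z^{1/2})}\big)
\quad\text{as }|z|\to\infty,\ \arg(z)=\theta.
\]
\end{theorem}
\begin{proof}
Changing the signs of both coefficients if necessary, we take $j=1$. Let $\zeta=z^{1/2}$, $\eta\ge1$, and $\Delta=\Pi_+-\wti\Pi_+$. Constants $C$ below do not depend on $\zeta$. By \eqref{proj},
\begin{equation}\label{comp}
|\zeta|^{-1}\|\Delta\|\le\big\|\bM_1-\wti\bM_1\big\|\le|\zeta|\,\|\Delta\|.
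\end{equation}
Lemma \ref{l2.3}, with one of the two points equal to $0$, gives
\begin{equation}\label{two}
\|\Psi(x)\Pi_\pm\|+\big\|\Pi_\mp\Psi(x)^{-1}\big\|\le Ce^{-\eta|x|},\qquad0\le\pm x\le a,
\end{equation}
and likewise with tildes.

\smallskip
$(i)\Rightarrow(ii)$. Here $\Psi(\pm a)=\wti\Psi(\pm a)$, so
\begin{align*}
\Delta&=\Pi_+\wti\Pi_--\Pi_-\wti\Pi_+\\
&=\big[\Pi_+\Psi(-a)^{-1}\big]\big[\wti\Psi(-a)\wti\Pi_-\big]-\big[\Pi_-\Psi(a)^{-1}\big]\big[\wti\Psi(a)\wti\Pi_+\big].
\end{align*}
Each bracket has norm at most $Ce^{-\eta a}$ by \eqref{two}. Now apply \eqref{comp}.

\smallskip
$(ii)\Rightarrow(iii)$. This holds for every $\theta\in(0,2\pi)$, since $\eta=|\zeta|\sin(\theta/2)$ on the ray.

\smallskip
$(iii)\Rightarrow(i)$. Fix $x$ with $0\le\pm x<a$, and consider the entire function
\[
P(\zeta,x)=\Psi(\zeta,x)\wti\Psi(\zeta,x)^{-1},\qquad\zeta\in\bbC.
\]
By \eqref{growth}, both factors have norm at most $Ce^{|\eta||x|}$. So $P(\cdot,x)$ is of exponential type and bounded on the real axis. For $\eta\ge1$, inserting $I=\Pi_\pm+\wti\Pi_\mp\mp\Delta$ between the factors gives
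\[
P=\big[\Psi\Pi_\pm\big]\wti\Psi^{-1}+\Psi\big[\wti\Pi_\mp\wti\Psi^{-1}\big]\mp\Psi\Delta\wti\Psi^{-1}.
\]
Hence, by \eqref{two},
\[
\|P(\zeta,x)\|\le C\big(1+e^{2\eta|x|}\|\Delta\|\big).
\]
On the ray $\arg(\zeta)=\theta/2$ we have $\|\Delta\|=O(|\zeta|^2e^{-2\eta(a-\varepsilon)})$ by $(iii)$ and \eqref{comp}. Taking $\varepsilon<a-|x|$ shows that $P(\cdot,x)$ is bounded there. This ray cuts the upper half-plane into two sectors of opening less than $\pi$. Thus $P(\cdot,x)$ is bounded in the upper half-plane, and by \eqref{sym} in all of $\bbC$. By Liouville's theorem, $P(\zeta,x)=P(x)$ is independent of $\zeta$.

Now let $x$ vary in $(-a,a)$. For each $\zeta$, \eqref{sys} gives
\[
P'=JBP-PJ\wti B-\zeta(JP-PJ)\quad\text{a.e.}
\]
Comparing $\zeta=0$ with $\zeta=1$ yields $JP=PJ$ and
\begin{equation}\label{last}
P'=JBP-PJ\wti B\quad\text{a.e.}
\end{equation}
The left-hand side of \eqref{last} commutes with $J$. The right-hand side anticommutes with $J$, because $B$ and $\wti B$ do. So both sides vanish. Hence $P=P(0)=I$, and then $B=\wti B$ a.e.\ on $(-a,a)$.
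\end{proof}

\appendix
\section{A Short Proof of the Spectral Representation}\label{sA}

In \cite{EGNT14} the spectral representation is obtained from Stone's formula, followed by a separate proof of surjectivity. Below, the single identity \eqref{key} replaces both steps. The map $\Gamma$ is a $\gamma$-field in the sense of extension theory \cite{DM91}, and the argument is close in spirit to Krein's method of directing functionals (see \cite{FLL}).

We first recall why the operators are self-adjoint. Let $D$ be the maximal operator $U\mapsto JU'+BU$ in $L^2(\bbR)^{2m}$. It is closed by variation of constants. It is symmetric because $U_1^*JU_2$ and its derivative are integrable for $U_1,U_2\in\dom(D)$. For compactly supported $F\in L^2(\bbR)^{2m}$ and $\zeta=i$, the function
\[
U(x)=\Psi(x)\bigg(\Pi_-\int_x^\infty\Psi(y)^{-1}JF(y)\,dy-\Pi_+\int_{-\infty}^x\Psi(y)^{-1}JF(y)\,dy\bigg)
\]
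lies in $\dom(D)$ and solves $(D-i)U=F$. The range of $D-i$ is thus dense as well as closed, so $D-i$ is onto. So is $D+i=-S(D-i)S$. Hence $D$ is self-adjoint, and $D^2=H_1\oplus H_2$ is self-adjoint and nonnegative.

\begin{theorem}[cf.\ {\cite[Theorems 4.6, 4.7]{EGNT14}}]\label{tA.1}
Fix $j\in\{1,2\}$, and write $H=H_j$, $\bM=\bM_j$, and $Y=(c_j\ \ s_j)$. Then $\bM$ is a Nevanlinna--Herglotz function. If $\Omega$ is its matrix measure, the map
\[
f\mapsto\widehat f,\qquad\widehat f(\lambda)=\int_\bbR Y(\lambda,x)^*f(x)\,dx,
\]
defined for compactly supported $f\in L^2(\bbR)^m$, extends to a unitary operator from $L^2(\bbR)^m$ onto $L^2(\bbR;d\Omega)$. It carries $F(H)$ to multiplication by $F$ for every Borel function $F$. In particular, $\sigma(H)=\supp(\Omega)$, and the spectral multiplicity of $H$ is at most $2m$.
\end{theorem}
\begin{proof}
Again take $j=1$. Write $\mathbf u=(u,u^{[1,1]})^\top$, and $\delta u=\mathbf u(0)$ for $u\in\dom(H)$. For $z\in\bbC\setminus[0,\infty)$ and $v\in\bbC^{2m}$, define $g=\Gamma(z)v$ by
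\[
g(x)=Y(z,x)\big(\bM(z)\mp\tfrac12J\big)v,\qquad\pm x>0.
\]
Since $\bM\mp\frac12J=\mp(\frac12I\pm\bM J)J$, \eqref{proj} shows that $\mathbf g$ is square integrable. Also, $\mathbf g(0-)-\mathbf g(0+)=Jv$. Integrate the identity $(\mathbf g^*J\mathbf u)'=g^*(\tau_1-\overline z)u$ over both half-lines, first for $u\in\dom(H)$ and then for $u$ in the range of $\Gamma(w)$, $w\in\bbC\setminus[0,\infty)$. There are no terms at infinity, as $\mathbf g^*J\mathbf u$ is integrable. The results are
\begin{equation}\label{gamma}
\Gamma(z)^*(H-\overline z)u=\delta u,\qquad(w-\overline z)\Gamma(z)^*\Gamma(w)=\bM(w)-\bM(z)^*.
\end{equation}
Let $E$ be the spectral measure of $H$, and set
\[
\Gamma_0=\Gamma(-1),\qquad d\Omega(\lambda)=(1+\lambda)^2\,\Gamma_0^*\,dE(\lambda)\,\Gamma_0.
\]
The first identity in \eqref{gamma} gives $\Gamma(w)=(H+1)(H-w)^{-1}\Gamma_0$. The second, with $z=-1$, then gives $\bM(-1)=\bM(-1)^*$ and
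\[
\bM(w)=\bM(-1)+\int_{[0,\infty)}\bigg(\frac1{\lambda-w}-\frac1{\lambda+1}\bigg)d\Omega(\lambda).
\]
So $\bM$ is a Nevanlinna--Herglotz function with measure $\Omega$.

For $v\in\bbC^{2m}$ and bounded scalar Borel functions $h$ of compact support, put $V(hv)=(H+1)h(H)\Gamma_0v$. By the definition of $\Omega$, this preserves inner products. It therefore extends to an isometry $V\colon L^2(\bbR;d\Omega)\to L^2(\bbR)^m$, and $V(Fk)=F(H)Vk$ for bounded Borel $F$. Let $\mathbf 1_r$ be the indicator function of $[0,r]$ and $E_r=E([0,r])$. By \eqref{gamma},
\begin{equation}\label{mom}
\big(V(\mathbf 1_r\lambda^nv),u\big)=v^*\delta H^nE_ru,\qquad u\in L^2(\bbR)^m,\ n\ge0.
\end{equation}

Let $f\in L^2(\bbR)^m$ be supported in $[-R,R]$. On $L^2((-R,R))^m$, let $K$ be the right inverse of $\tau_1$ with zero data at $0$. By variation of constants, $K$ is a Volterra operator with bounded kernel, so $\|K^n\|^{1/n}\to0$. On $(-R,R)$ we have
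\[
Y(\lambda,\cdot)=Y(0,\cdot)+\lambda KY(\lambda,\cdot),\qquad u=Y(0,\cdot)\delta u+KHu,\quad u\in\dom(H).
\]
Put $Y_n=K^nY(0,\cdot)$. Iterating, and using $\|H^nE_r\|\le r^n$, gives
\[
Y(\lambda,\cdot)=\sum_{n\ge0}\lambda^nY_n,\qquad E_ru=\sum_{n\ge0}Y_n\,\delta H^nE_ru,\quad u\in L^2(\bbR)^m,
\]
with convergence in $L^2$ on $(-R,R)$. With $f_n=\int_{-R}^RY_n^*f\,dx$, the first series shows that $\widehat f(\lambda)=\sum_n\lambda^nf_n$ uniformly on $[0,r]$. The second series and \eqref{mom} give
\[
(f,E_ru)=\sum_{n\ge0}f_n^*\,\delta H^nE_ru=\big(V(\mathbf 1_r\widehat f\,),u\big).
\]
That is,
\begin{equation}\label{key}
E_rf=V\big(\mathbf 1_r\widehat f\,\big).
\end{equation}
Letting $r\to\infty$, we obtain $\widehat f\in L^2(\bbR;d\Omega)$ and $V\widehat f=f$. So the isometry $V$ has dense range and is unitary, and $V^{-1}$ extends $f\mapsto\widehat f$. It carries the spectral projections of $H$ to multiplication by indicator functions, which gives the remaining claims.
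\end{proof}

\end{document}
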